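\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stanley's monotonicity theorem, twisted by a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley's Monotonicity Theorem says that the $h^*$-vector of a lattice polytope can only grow when the polytope does. Twisting Brion's Formula by a matroid $\M$ attaches an $h^*$-vector $h^*(\M,P)$ to every generalized permutohedron $P$. For every loopless matroid, realizable or not, and every pair $P\subseteq Q$, we prove that $h^*(\M,P+R)\leq h^*(\M,Q+R)$, where $R$ is an explicit Minkowski sum of truncations of $P$. The summand $R$ is trivial when the submodular functions of $P$ and $Q$ differ by at most one, so Stanley's theorem holds verbatim for those pairs. It also holds for the flag polytopes of any two matroids related by a rank-preserving weak map. The proof identifies the Euler characteristics of the dilates of $Q$ with the Ehrhart polynomial of a Cohen--Macaulay complex of faces of a Cayley polytope.
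\end{abstract}

\maketitle

\section{Introduction}

The lattice points in the dilates of a $d$-dimensional lattice polytope $P\subset\R^n$ are recorded by its \emph{$h^*$-vector}:
\[
\sum_{k\geq 0}|kP\cap\Z^n|\,t^k \,=\, \frac{h_0^*(P)+h_1^*(P)t+\dots+h_d^*(P)t^d}{(1-t)^{d+1}}\,.
\]
Stanley proved that these coefficients are nonnegative, and his \emph{Monotonicity Theorem} \cite{St93} says that $h_i^*(P)\leq h_i^*(Q)$ for all $i$ whenever $P\subseteq Q$.

This paper concerns the matroidal version of that theorem. Let $\M$ be a loopless matroid on a set $E$ of size $n$, and let $P\subset\R^E$ be a lattice generalized permutohedron. Beck, Klivans, and Ross \cite{BKR}, building on the localization methods of Berget, Eur, Spink, and Tseng \cite{BEST}, study the twisted Brion sum
\begin{equation}\label{eq:brion}
Q_\M(P) \,\coloneqq\, \sum_{\sigma}\frac{x^{v_P(\sigma)}\prod_{i\notin B_\M(\sigma)}(1-x_i)}{\prod_{i=1}^{n-1}\big(1-\frac{x_{\sigma(i+1)}}{x_{\sigma(i)}}\big)}\,.
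\end{equation}
Here $\sigma$ runs over the orderings of $E$, while $v_P(\sigma)$ and $B_\M(\sigma)$ are the associated vertex and greedy basis (see Section~\ref{sec:prerequisites}). The sum is a Laurent polynomial, and its value $\chi_\M(P)$ at $x=1$ is the matroid Euler characteristic of Larson, Li, Payne, and Proudfoot \cite{LLPP}. Following Eur and Larson \cite{EL}, define $h^*(\M,P)$ by
\[
\sum_{k\geq 0}\chi_\M(kP)\,t^k \,=\, \frac{\sum_{i\geq 0} h_i^*(\M,P)\,t^i}{(1-t)^{d+1}}\,,
\]
where $d$ is now the degree of the polynomial $k\mapsto\chi_\M(kP)$. The Boolean matroid gives the classical $h^*$-vector.

Beck, Klivans, and Ross ask how closely their sum imitates the lattice points of $P$, and they establish a recursion and a reciprocity law. Eur, Fink, and Larson \cite{EFL} prove the analogue of Stanley's nonnegativity. The next question, which to our recollection was raised by Speyer, is whether
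\begin{equation}\label{eq:question}
P\subseteq Q \quad\Longrightarrow\quad h^*(\M,P)\leq h^*(\M,Q)\,,
\end{equation}
where vectors are compared entry by entry.

Both standard approaches meet an obstacle. If $\M$ is realizable, then $\chi_\M(P)$ is the dimension of a space of functions that grows with $P$ \cite[Theorem~A]{EFL}, but a general matroid comes with no such space. Stanley's own proof subdivides $Q$ compatibly with $P$, and matroid subdivisions are used in a similar way to compare intersection numbers of Bergman fans in \cite[Section~8]{flip}. However, a generalized permutohedron may have no nontrivial regular subdivision into lattice generalized permutohedra; base polytopes of binary matroids are examples \cite{DW}.

We do not settle \eqref{eq:question} in full. We prove it for pairs at distance one, and we prove it for every pair after adding an explicit common summand. Both results hold for all loopless matroids.

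\subsection{Neighbors}

A generalized permutohedron $P$ is determined by the submodular function $z_P(T)\coloneqq\max_{p\in P}\sum_{i\in T}p_i$. We call $P\subseteq Q$ \emph{neighbors} if $z_Q(T)-z_P(T)\leq 1$ for every $T\subseteq E$. Thus, any number of the defining inequalities may slide at once, each by one lattice step. The two polytopes may have different normal fans and different dimensions.

\begin{theorem}\label{thm:neighbors}
For any loopless matroid $\M$ and any neighbors $P\subseteq Q$,
\[
h^*(\M,P)\,\leq\, h^*(\M,Q)\,.
\]
If the two vectors agree in some position $i\geq 1$, then they agree in all later positions.
\end{theorem}

The starting point is an idea of Eur, Fink, and Larson: a generic translate of the Bergman fan selects faces of $P$, and the selected faces compute $\chi_\M(P)$. We apply the same selection rule to the Cayley polytope of $P$ and $Q$, although its faces need not be generalized permutohedra. In Section~\ref{sec:telescoping}, the recursion of \cite{BKR} shows that the resulting complex has Ehrhart polynomial $\chi_\M(kQ)$. In Section~\ref{sec:depth}, we combine a contraction argument with vanishing theorems of Wang \cite{Wang} to show that the complex is Cohen--Macaulay. Stanley's algebraic argument then applies.

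\subsection{Truncations}

Now let $P\subseteq Q$ be arbitrary. Translation does not affect $\chi_\M$, so we may assume that both lie in $\R_{\geq 0}^E$, with coordinate sum $\ell$. For $0\leq j\leq\ell$, the \emph{truncation} $P^{(j)}$ is the generalized permutohedron with submodular function $\min(z_P,j)$. Define
\[
J(P,Q)\,\coloneqq\,\{j\in\Z: z_P(T)<j<z_Q(T)\text{ for some }T\subseteq E\}\,.
\]
This set is empty exactly when $P$ and $Q$ are neighbors.

\begin{theorem}\label{thm:general}
For any loopless matroid $\M$ and any generalized permutohedra $P\subseteq Q\subset\R^E_{\geq 0}$,
\[
h^*(\M,P+R)\,\leq\, h^*(\M,Q+R)\qquad\text{where}\qquad R=\sum_{j\in J(P,Q)}P^{(j)}.
\]
\end{theorem}

For flag polytopes, the required summands are already present.

\begin{corollary}\label{cor:flags}
In the setting of Theorem~\ref{thm:general}, for any positive integers $a_1,\dots,a_\ell$,
\[
h^*\Big(\M,\sum_{j=1}^\ell a_jP^{(j)}\Big)\,\leq\, h^*\Big(\M,\sum_{j=1}^\ell a_jQ^{(j)}\Big)\,.
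\]
\end{corollary}

An inclusion of matroid base polytopes is the same thing as a rank-preserving weak map. Corollary~\ref{cor:flags} therefore applies to every such map, whether or not it comes from a subdivision.

\section{Prerequisites}\label{sec:prerequisites}

This section fixes notation and records the standard facts that we use. Generalized permutohedra are always lattice polytopes, and homology has rational coefficients. An \emph{acyclic} set is one with the homology of a point.

\subsection{Braid cones and generalized permutohedra}

For $T\subseteq E$, let $e_T$ be its indicator vector, and set $\one\coloneqq e_E$. The \emph{level sets} of $u\in\R^E$ are the sets $\{u\geq c\}\coloneqq\{i:u_i\geq c\}$ with $c\in\R$. A \emph{chain} is a possibly empty family $\cF=\{F_1\subset\dots\subset F_p\}$ of nonempty proper subsets of $E$, and its \emph{braid cone} is
\[
C_\cF\,\coloneqq\,\R\one+\R_{\geq 0}(e_{F_1},\dots,e_{F_p})\,.
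\]

The support function $s_P(u)\coloneqq\max_{p\in P}u\cdot p$ of a generalized permutohedron is linear on braid cones, and $s_P(e_T)=z_P(T)$. Both $s_P$ and $z_P$ are additive under Minkowski sums. We have $P\subseteq Q$ if and only if $z_P\leq z_Q$ and $z_P(E)=z_Q(E)$. For an ordering $\sigma$, write $\sigma[i]\coloneqq\{\sigma(1),\dots,\sigma(i)\}$. The vertex $v_P(\sigma)$ has $\sigma(i)$-th coordinate $z_P(\sigma[i])-z_P(\sigma[i-1])$.

A set $T$ is \emph{tight} at $m\in P$ if $e_T\cdot m=z_P(T)$. Tight sets are closed under union and intersection, so $z_P$ is modular on them. The normal cone
\[
N_P(m)\,\coloneqq\,\{u\in\R^E:u\cdot m=s_P(u)\}
\]
consists of the vectors all of whose level sets are tight at $m$.

Given a chain $\cF$, put $F_0=\emptyset$ and $F_{p+1}=E$. The face of $P$ on which all members of $\cF$ are tight is a product $P_0\times\dots\times P_p$, where $P_i\subset\R^{F_{i+1}\setminus F_i}$ has submodular function $T\mapsto z_P(F_i\cup T)-z_P(F_i)$. Finally, every lattice point in a Minkowski sum of generalized permutohedra is a sum of lattice points of the summands. See \cite[Chapters~44 and~46]{Sch} for these facts.

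\subsection{Matroids}

The \emph{greedy basis} $B_\M(\sigma)$ consists of the elements $\sigma(i)$ with $\rk(\sigma[i])>\rk(\sigma[i-1])$. By \cite[Theorems~3.1 and~4.3]{BKR}, the sum \eqref{eq:brion} is a Laurent polynomial for every matroid. Its value $\chi_\M(P)$ at $x=1$ is zero if $\M$ has a loop, and it is the Euler characteristic of \cite{LLPP} otherwise.

We write the support of the \emph{Bergman fan} as
\[
\Sigma_\M\,\coloneqq\,\{u\in\R^E:\text{every level set of }u\text{ is a flat of }\M\}\,.
\]
This is a union of braid cones, and it is empty if $\M$ has a loop. A chain $\cF$ determines minors $\M_i\coloneqq(\M|F_{i+1})/F_i$ for $0\leq i\leq p$. These are all loopless if and only if $F_0,\dots,F_p$ are flats. In that case, $T\subseteq F_{i+1}\setminus F_i$ is a flat of $\M_i$ if and only if $F_i\cup T$ is a flat of $\M$.

\subsection{Polyhedral sets}

A \emph{polyhedral set} is a finite union of closed convex polyhedra. We use two forms of the nerve principle (see \cite[Section~10]{Bj}).
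\begin{enumerate}
\item[(N1)] Let $A_i\subseteq B_i$ be finitely many closed convex polyhedra such that each intersection of the $A_i$ is nonempty whenever the corresponding intersection of the $B_i$ is. Then $\bigcup A_i\subseteq\bigcup B_i$ induces an isomorphism in homology.
\item[(N2)] Let $U_H$ be acyclic polyhedral sets indexed by a finite poset, with $U_H\supseteq U_{H'}$ for $H\leq H'$. Suppose that, for each point $u$ of the union, the set $\{H:u\in U_H\}$ has a greatest element. Then the union has the homology of the order complex of the poset.
\end{enumerate}

The \emph{recession set} of a polyhedral set $X\subseteq\R^E$ is
\[
X^\infty\,\coloneqq\,\{v:\text{there is a }u\text{ with }u+tv\in X\text{ for all }t\geq 0\}\,.
\]
If $X$ is written as a finite union of nonempty polyhedra, then $X^\infty$ is the union of their recession cones. In particular, $X$ lies within a bounded distance of $X^\infty$.

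We say that $X$ is \emph{min-closed} if it is closed under coordinatewise minima and under translation by $\R\one$. This is tropical convexity, and the following contraction is standard in that subject \cite{DS}.

\begin{lemma}\label{lem:minclosed}
A nonempty min-closed polyhedral set $X$ is acyclic, and $X^\infty$ is min-closed.
\end{lemma}

\begin{proof}
Fix $v\in X$ and a compact subset $K\subseteq X$. Choose $c_0\geq 0$ with $u-c_0\one\leq v\leq u+c_0\one$ for all $u\in K$. Slide each $u\in K$ to $u-c_0\one$, and then follow the path
\begin{equation}\label{eq:homotopy}
c\,\longmapsto\,\min(u+c\one,v)\,,\qquad -c_0\leq c\leq c_0\,.
\end{equation}
This contracts $K$ to $v$ inside $X$, so $X$ is acyclic. For the second claim, note that $\min(u+tv,u'+tv')$ is, for large $t$, an affine function of $t$ with direction $\min(v,v')$.
\end{proof}

\section{Counting}\label{sec:counting}

In this section, we express Euler characteristics of a matroid and its minors as numbers of lattice points. Fix a vector $w\in\R^E$ that is \emph{generic}, meaning that it lies in no proper subspace spanned by indicator vectors. Its restriction to any subset of $E$ is again generic. For a point $m$ of a generalized permutohedron $P$, define
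\[
\Lambda\,\coloneqq\,\Sigma_\M+w\qquad\text{and}\qquad X_P(m)\,\coloneqq\, N_P(m)\cap\Lambda\,.
\]
Flats and tight sets are both closed under intersection, so $\Lambda$ and $X_P(m)$ are min-closed.

A \emph{piece} is a nonempty polyhedron of the form $C\cap(C'+w)$, where $C$ and $C'$ are braid cones with $C'\subseteq\Sigma_\M$. A nonempty intersection of pieces is a piece, and $X_P(m)$ is a union of pieces. The recession cone of the piece above is $C\cap C'$, so $X_P(m)^\infty$ is a union of braid cones.

The next formula is essentially due to Eur, Fink, and Larson \cite{EFL}. We derive it in the form that we need.

\begin{proposition}\label{prop:count}
For any matroid $\M$ and any generalized permutohedron $P$,
\[
\chi_\M(P)\,=\,\#\{m\in P\cap\Z^E:X_P(m)\neq\emptyset\}\,.
\]
\end{proposition}

\begin{proof}
Let $e(\cdot)$ denote the topological Euler characteristic, which satisfies inclusion-exclusion on polyhedral sets. By Lemma~\ref{lem:minclosed}, the right-hand side equals $\sum_m e(N_P(m)\cap\Lambda)$.

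We first reduce to realizable matroids. As a function of $\M$, this sum is a linear combination of the indicators of the conditions $C_\cF\subseteq\Sigma_\M$. The sum \eqref{eq:brion} is a linear combination of the indicators of the conditions $B_\M(\sigma)=B$. Each condition says that the face of the base polytope in a fixed direction meets a fixed convex set. That set is $\{x:x_i\geq 1/n\text{ for all }i\}$ in the first case and $\{e_B\}$ in the second. Passing to a face and testing for intersection with a convex set both respect linear relations among indicator functions of polytopes. By \cite{DF}, the indicator function of any base polytope is a linear combination of those of Schubert matroids, which are realizable over $\mathbb{C}$. Both sides vanish when there is a loop, so we may assume that $\M$ is loopless and realizable over $\mathbb{C}$, of rank $r$.

The right-hand side is unchanged when $w$ is rescaled or slightly perturbed, so we may also take $w$ to be integral. Let $W$ be the wonderful variety of a realization, inside the permutohedral variety. Then $\chi_\M(P)=\chi(W,\mathcal L_P)$ by \cite{LLPP}, where $\mathcal L_P$ is the nef line bundle with support function $s_P$. The flat limit $Y=\lim_{t\to 0}t^w\cdot W$ is reduced and of pure dimension $r-1$ by \cite[Section~2]{EFL}. It meets the torus orbit of a braid cone $C$ if and only if $\Lambda$ meets the relative interior of $C$; see \cite{Gub,Katz}. Since $w$ is generic, all such orbits have dimension at most $r-1$. Hence $Y$ is the union of the orbit closures $V(C)$ with $C\cap\Lambda\neq\emptyset$.

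Set $\mu_C\coloneqq e(C\cap\Lambda)-e(\partial C\cap\Lambda)$. For any union $N$ of braid cones, we have $\sum_{C\subseteq N}\mu_C=e(N\cap\Lambda)$. Braid cones are min-closed, so this sum equals $1$ when $N$ is a single cone meeting $\Lambda$. Thus, the $\mu_C$ are the inclusion-exclusion coefficients of the union $Y$. Intersections of unions of orbit closures are reduced, so $[\cO_Y]=\sum_C\mu_C[\cO_{V(C)}]$. Finally, $\chi(V(C),\mathcal L_P)$ counts the lattice points $m\in P$ with $C\subseteq N_P(m)$. Therefore,
\[
\chi_\M(P)\,=\,\chi(Y,\mathcal L_P)\,=\,\sum_m\sum_{C\subseteq N_P(m)}\mu_C\,=\,\sum_m e(N_P(m)\cap\Lambda)\,.\qedhere
\]
\end{proof}

The Euler characteristics of minors can be read from the recession sets.

\begin{lemma}\label{lem:strata}
For any chain $\cF=\{F_1\subset\dots\subset F_p\}$,
\[
\prod_{i=0}^p\chi_{\M_i}(P_i)\,=\,\#\{m\in P\cap\Z^E:C_\cF\subseteq X_P(m)^\infty\}\,.
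\]
\end{lemma}

\begin{proof}
Let $v=e_{F_1}+\dots+e_{F_p}$. Since $X_P(m)^\infty$ is a union of braid cones, it contains $C_\cF$ if and only if it contains $v$. This means that, for some $u$ and all large $t$, we have $u+tv\in N_P(m)$ and $u-w+tv\in\Sigma_\M$.

Use a superscript $i$ for restriction to $F_{i+1}\setminus F_i$. For large $t$, the level sets of $u+tv$ are the sets $F_i\cup T$ with $T$ a level set of $u^i$. So the first condition says that $m\in P_0\times\dots\times P_p$ and $u^i\in N_{P_i}(m^i)$ for all $i$. Likewise, the second says that $u^i\in\Sigma_{\M_i}+w^i$ for all $i$. Now apply Proposition~\ref{prop:count} to each pair $(\M_i,P_i)$.
\end{proof}

\section{Telescoping}\label{sec:telescoping}

In this section, we construct the complex behind Theorem~\ref{thm:neighbors} and compute its Ehrhart polynomial. Here and in Section~\ref{sec:depth}, $\M$ is loopless and $P\subseteq Q$ are neighbors. Define
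\[
\cD\,\coloneqq\,\{T:z_Q(T)=z_P(T)+1\}\qquad\text{and}\qquad\delta\,\coloneqq\, s_Q-s_P\,.
\]
Neither $\emptyset$ nor $E$ belongs to $\cD$. Since $\delta$ is linear on braid cones and vanishes on $\R\one$,
\begin{equation}\label{eq:delta}
\delta(u)\,=\,\text{the total length of }\big\{c\in\R:\{u\geq c\}\in\cD\big\}\,.
\end{equation}

Choose $\tau>0$ larger than the minimum of $\delta$ on each piece, and larger than its maximum on each piece where it is bounded. Then, for every piece and every $\tau'\geq\tau$:
\begin{enumerate}
\item[(T1)] the piece meets $\{\delta\leq\tau\}$;
\item[(T2)] the piece meets $\{\delta=\tau\}$ if and only if it meets $\{\delta\geq\tau'\}$, if and only if $\delta$ is unbounded on it.
\end{enumerate}

Consider the \emph{Cayley polytope}
\[
\cC\,\coloneqq\,\mathrm{conv}\big((P\times\{0\})\cup(Q\times\{1\})\big)\,\subset\,\R^E\times\R\,.
\]
For a nonempty face $G$ of $\cC$, let $G^\vee$ be the set of $u\in\R^E$ such that the functional $(u,-\tau)$ attains its maximum over $\cC$ at every point of $G$. The \emph{selected faces} form a polytopal complex
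\[
\cK\,\coloneqq\,\{G:G^\vee\cap\Lambda\neq\emptyset\}\,,
\]
whose support we denote by $|\cK|$.

For example, let $\M=\mathsf U_{2,3}$, let $P=\{(1,1,1)\}$, and let $Q$ be the hexagon whose vertices are the permutations of $(0,1,2)$. Then $\cC$ is a pyramid and $\cK$ consists of three edges through the apex. Its Ehrhart polynomial is $1+3k$, which equals $\chi_\M(kQ)$. This happens in general.

\begin{proposition}\label{prop:ehrhart}
For every $k\geq 1$, the dilate $k|\cK|$ contains $\chi_\M(kQ)$ lattice points. Exactly $\chi_\M(kP)$ of them have last coordinate zero.
\end{proposition}

To prepare for the proof, we describe the sets $G^\vee\cap\Lambda$. The lattice points of $k\cC$ are the pairs $(m,b)$ with $0\leq b\leq k$ and $m$ a lattice point of
\[
R_b\,\coloneqq\,(k-b)P+bQ\,.
\]
The maximum of $(u,-\tau)$ on the slice at height $b$ is $ks_P(u)+b(\delta(u)-\tau)$. So if $(m,b)$ lies in the relative interior of $kG$, then
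\begin{equation}\label{eq:dual}
G^\vee\cap\Lambda\,=\,X_{R_b}(m)\cap\begin{cases}
\{\delta\leq\tau\}&\text{if }b=0,\\
\{\delta=\tau\}&\text{if }0<b<k,\\
\{\delta\geq\tau\}&\text{if }b=k.
\end{cases}
\end{equation}
Define
\[
\cD(m,b)\,\coloneqq\,\{T\in\cD:e_T\in X_{R_b}(m)^\infty\}\,.
\]
The function $\delta$ is unbounded on a piece exactly when the recession cone of the piece contains some $e_T$ with $T\in\cD$. Hence (T1) and (T2) give
\begin{equation}\label{eq:membership}
(m,b)\in k|\cK|\quad\Longleftrightarrow\quad\begin{cases}
X_{kP}(m)\neq\emptyset&\text{if }b=0,\\
\cD(m,b)\neq\emptyset&\text{if }b\geq 1.
\end{cases}
\end{equation}

Our first lemma drives both this section and the next.

\begin{lemma}\label{lem:least}
Suppose that $b\geq 1$ and $\cD(m,b)\neq\emptyset$. Then $\cD(m,b)$ has a least element $A$. Moreover, the simplicial complex of chains $\cF\subseteq\cD$ with $C_\cF\subseteq X_{R_b}(m)^\infty$ is a cone with apex $A$.
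\end{lemma}

\begin{proof}
Write $X=X_{R_b}(m)$ and let $S,T\in\cD(m,b)$. Since $X^\infty\subseteq N_{R_b}(m)$, both sets are tight at $m$. So the submodular inequality for $(k-b)z_P+bz_Q$ is an equality on the pair $S,T$. Because $b\geq 1$, the same is true for $z_Q$. Subtracting the submodular inequality for $z_P$ gives
\[
\delta(e_{S\cap T})+\delta(e_{S\cup T})\,\geq\,\delta(e_S)+\delta(e_T)\,=\,2\,.
\]
Each term on the left is at most $1$, so $S\cap T\in\cD$. Also, $e_{S\cap T}=\min(e_S,e_T)$ lies in $X^\infty$ by Lemma~\ref{lem:minclosed}. Thus, $\cD(m,b)$ is closed under intersection and has a least element $A$.

Now let $\cF=\{F_1\subset\dots\subset F_p\}$ be a nonempty chain in the complex, so that $A\subseteq F_1$. With $v=e_{F_1}+\dots+e_{F_p}$, we have
\[
v+e_A\,=\,\min(v+e_{F_1},\,p\one+e_A)\,\in\,X^\infty.
\]
This vector lies in the relative interior of $C_{\cF\cup\{A\}}$, so that cone is contained in $X^\infty$.
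\end{proof}

The second lemma compares consecutive slices. Its first step is the argument of \cite[Theorem~4.1]{BKR}, applied to all members of $\cD$ at once.

\begin{lemma}\label{lem:difference}
For $1\leq b\leq k$,
\[
\chi_\M(R_b)-\chi_\M(R_{b-1})\,=\,\#\{m\in R_b\cap\Z^E:\cD(m,b)\neq\emptyset\}\,.
\]
\end{lemma}

\begin{proof}
Write $R=R_b$ and $R'=R_{b-1}$. For each ordering $\sigma$, let $\cD_\sigma$ be the chain of members of $\cD$ of the form $\sigma[i]$. The formula for vertices gives
\[
x^{v_{R'}(\sigma)}\,=\,x^{v_R(\sigma)}\prod_{\sigma[i]\in\cD}\frac{x_{\sigma(i+1)}}{x_{\sigma(i)}}\,=\,x^{v_R(\sigma)}\sum_{\cF\subseteq\cD_\sigma}(-1)^{|\cF|}\prod_{\sigma[i]\in\cF}\Big(1-\frac{x_{\sigma(i+1)}}{x_{\sigma(i)}}\Big)\,.
\]
Substitute this into \eqref{eq:brion} and collect the terms belonging to a fixed chain $\cF$. The orderings that occur are the concatenations of orderings of the sets $F_{i+1}\setminus F_i$. The last product cancels the denominators that link consecutive sets. The vertex $v_R(\sigma)$ splits into vertices of the factors of the corresponding face of $R$, and $B_\M(\sigma)$ splits into greedy bases of the minors $\M_i$. So these terms add up to $(-1)^{|\cF|}$ times the product of the twisted Brion sums of those factors and minors.

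Setting $x=1$ and applying Lemma~\ref{lem:strata}, we obtain
\[
\chi_\M(R)-\chi_\M(R')\,=\,\sum_{m\in R\cap\Z^E}\;\sum_{\substack{\emptyset\neq\cF\subseteq\cD\\ C_\cF\subseteq X_R(m)^\infty}}(-1)^{|\cF|-1}\,.
\]
The inner sum is the Euler characteristic of the complex in Lemma~\ref{lem:least}. It equals $1$ if $\cD(m,b)\neq\emptyset$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ehrhart}]
By \eqref{eq:membership} and Proposition~\ref{prop:count}, there are $\chi_\M(kP)$ lattice points at height zero. By \eqref{eq:membership} and Lemma~\ref{lem:difference}, there are $\chi_\M(R_b)-\chi_\M(R_{b-1})$ at height $b\geq 1$. The total telescopes to $\chi_\M(R_k)=\chi_\M(kQ)$.
\end{proof}

\begin{remark}
The faces of $\cC$ need not project to generalized permutohedra. Let $P$ and $Q$ be the convex hulls of the permutations of $(5,5,1,1)$ and $(6,4,2,0)$. These are neighbors, and $\cC$ has an edge that projects to the direction $(1,-1,1,-1)$. For this reason, Proposition~\ref{prop:count} cannot simply be applied face by face.
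\end{remark}

\section{Depth}\label{sec:depth}

Let $\Q[\cK]$ be the \emph{toric face ring} of $\cK$. Its degree-$k$ part has a basis indexed by the lattice points of $k|\cK|$. Two basis elements multiply by adding lattice points if they come from a common face of $\cK$, and otherwise their product is zero. The aim of this section is the following result.

\begin{proposition}\label{prop:CM}
The ring $\Q[\cK]$ is Cohen--Macaulay.
\end{proposition}

We compute the homology of the links in $\cK$ from the sets $G^\vee\cap\Lambda$. Conditions on $\delta$ are not preserved by taking minima, so Lemma~\ref{lem:minclosed} does not apply to these sets directly. The least element from Lemma~\ref{lem:least} provides a good direction in which to contract.

\begin{lemma}\label{lem:acyclic}
For every $G\in\cK$, the set $G^\vee\cap\Lambda$ is acyclic.
\end{lemma}

\begin{proof}
Choose $k$ and a lattice point $(m,b)$ in the relative interior of $kG$. Write $X=X_{R_b}(m)$ and cover $X$ by the pieces that it contains. If $b=0$, then \eqref{eq:dual}, (T1), and (N1) show that $G^\vee\cap\Lambda$ has the homology of $X$, which is acyclic.

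Suppose that $b\geq 1$. By (T2) and (N1), the inclusions of $X\cap\{\delta=\tau\}$ and of $X\cap\{\delta\geq\tau'\}$ into $X\cap\{\delta\geq\tau\}$ induce isomorphisms in homology for all $\tau'\geq\tau$. It therefore suffices to find $\tau'$ such that every compact subset of $X\cap\{\delta\geq\tau'\}$ contracts inside $X\cap\{\delta\geq\tau\}$.

Let $A$ be the least element of $\cD(m,b)$. We claim that
\begin{equation}\label{eq:bound}
\delta\big(\min(y,te_A)\big)\,\geq\,\min(\delta(y),t)\qquad\text{for all }y\in X^\infty\text{ and }t>0\,.
\end{equation}
The level set of $\min(y,te_A)$ at $c$ is $\{y\geq c\}$ for $c\leq 0$, and it is $\{y\geq c\}\cap A$ for $0<c\leq t$. Since $X^\infty$ is a union of braid cones, any level set of $y$ that lies in $\cD$ lies in $\cD(m,b)$, and so contains $A$. There are two cases.
\begin{itemize}
\item Suppose that $\{y\geq c\}\in\cD$ for some $c>t$. Then the level set of $\min(y,te_A)$ equals $A$ throughout the interval $(0,t]$.
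\item Otherwise, every $c$ with $\{y\geq c\}\in\cD$ satisfies $c\leq t$. The level set of $\min(y,te_A)$ at such a $c$ is either $\{y\geq c\}$ or $A$, so it lies in $\cD$.
\end{itemize}
In both cases, \eqref{eq:bound} follows from \eqref{eq:delta}.

We now transfer this estimate from $X^\infty$ to $X$, measuring distances in the supremum norm. Choose $u_0$ with $u_0+te_A\in X$ for all $t\geq 0$. Choose $\rho\geq\|u_0\|$ such that every point of $X$ is within $\rho$ of $X^\infty$, and let $\kappa$ be a Lipschitz constant for $\delta$. Set
\[
\tau'\,=\,\tau+2\kappa\rho\qquad\text{and}\qquad v\,=\,u_0+\tau'e_A\,\in\,X\,.
\]
Given $u\in X$ with $\delta(u)\geq\tau'$, pick $y\in X^\infty$ within $\rho$ of $u$, so that $\delta(y)\geq\tau+\kappa\rho$. For every $c$, the vector $\min(u+c\one,v)$ is within $\rho$ of $\min(y+c\one,\tau'e_A)$. Applying \eqref{eq:bound} to $y+c\one$ gives
\[
\delta\big(\min(u+c\one,v)\big)\,\geq\,\min(\delta(y),\tau')-\kappa\rho\,\geq\,\tau\,.
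\]
Sliding along $\R\one$ does not change $\delta$, so the whole contraction in the proof of Lemma~\ref{lem:minclosed} stays in $X\cap\{\delta\geq\tau\}$.
\end{proof}

Next, we set up the vanishing theorem. The linear functionals that are constant on $Q$ are spanned by $e_{E_1},\dots,e_{E_q}$ for a partition $E=E_1\sqcup\dots\sqcup E_q$. Let
\[
\phi:\R^E\rightarrow V\coloneqq\R^E/\langle e_{E_1},\dots,e_{E_q}\rangle
\]
be the quotient map, and define
\[
s\,\coloneqq\,\min_\pi\sum_{S\in\pi}(\rk(S)-1)\,,
\]
where $\pi$ runs over the partitions of $E$ that coarsen $\{E_1,\dots,E_q\}$.

\begin{lemma}\label{lem:wang}
If $\Pi\subseteq V$ is a pointed polyhedron of codimension $g$ with relative boundary $\partial\Pi$, then
\[
H_j\big(\Lambda\cap\phi^{-1}(\Pi),\,\Lambda\cap\phi^{-1}(\partial\Pi)\big)\,=\,0\qquad\text{for all }j<s-g\,.
\]
\end{lemma}

\begin{proof}
We may assume that $s\geq 1$. After translating $\Pi$ and dividing by $\R\one$, we may replace $\Lambda$ by $\Sigma\coloneqq\Sigma_\M/\R\one$. We use four results from \cite{Wang}. The second applies because Bergman fans are Lorentzian \cite{AHK,Ross}.
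\begin{enumerate}
\item (Theorem~1.4.) The desired vanishing holds if $\widetilde H_j(\Sigma\setminus\phi^{-1}(K))=0$ for all pointed polyhedral cones $K\subseteq V$ and all $j<s-1$.
\item (Theorem~1.5.) For each such $K$, the group $\widetilde H_j(\Sigma\setminus\phi^{-1}(K))$ injects into $\widetilde H_j(\Sigma\setminus\ker\phi)$.
\item (Proposition~1.12.) For $i\geq 1$, the group $\widetilde H^{i-1}(\Sigma\setminus\ker\phi;\R)$ injects into degree $i$ of the reduced Orlik--Solomon algebra of $\M$. Its image is annihilated by the linear forms pulled back from $V$.
\item (Theorem~1.13.) Let $\zeta\neq 0$ have degree $i$ in that algebra. Partition $E$ by declaring $a\sim a'$ when $(x_a-x_{a'})\zeta=0$. Then the blocks $S$ satisfy $\sum_S(\rk(S)-1)\leq i$.
\end{enumerate}
The form $x_a-x_{a'}$ is pulled back from $V$ whenever $a$ and $a'$ lie in the same $E_j$. So a nonzero class in (3) produces, in (4), a partition that coarsens $\{E_1,\dots,E_q\}$, and this forces $i\geq s$. Hence $\widetilde H_j(\Sigma\setminus\ker\phi)=0$ for $0\leq j<s-1$.

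The same holds for $j=-1$. Indeed, if $\Sigma\subseteq\ker\phi$, then every flat is a union of sets $E_j$, so each $E_j$ has rank one and $s=0$. The lemma now follows from (1) and (2).
\end{proof}

\begin{lemma}\label{lem:dimension}
We have $\dim\cK\leq s$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ehrhart}, $\dim\cK$ is the degree of $k\mapsto\chi_\M(kQ)$. By Proposition~\ref{prop:count}, this is the largest dimension of a face $F$ of $Q$ whose normal cone $N$ meets $C+w$ for some braid cone $C\subseteq\Sigma_\M$. Since $w$ is generic, $N$ and $C$ together span $\R^E$. As $N\supseteq\ker\phi$, we get $\dim F=\operatorname{codim}N\leq\dim\phi(C)$.

For any coarsening $\pi$, the map $\phi$ factors through $\prod_{S\in\pi}\R^S/\R e_S$. The image of $C$ in the factor indexed by $S$ is generated by a chain of flats of $\M|S$, so it has dimension at most $\rk(S)-1$. Thus, $\dim\phi(C)\leq s$.
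\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CM}]
Let $G\in\cK$. The polyhedron $G^\vee$ is the slice of the normal cone of $G$ at last coordinate $-\tau\neq 0$. It has codimension $\dim G$, and its proper faces are the nonempty sets $H^\vee$ with $H\supsetneq G$. Its lineality space is $\ker\phi$, because $P\subseteq Q$. So $G^\vee$ is the preimage of a pointed polyhedron in $V$.

Write $\cK_{>G}$ for the poset of faces in $\cK$ that strictly contain $G$. The sets $H^\vee\cap\Lambda$ with $H\in\cK_{>G}$ cover $\partial G^\vee\cap\Lambda$, and they are acyclic by Lemma~\ref{lem:acyclic}. For a point $u$ of this union, the greatest $H$ with $u\in H^\vee$ is the face of $\cC$ on which $(u,-\tau)$ is maximized. Using (N2), the acyclicity of $G^\vee\cap\Lambda$, and Lemma~\ref{lem:wang}, we obtain
\[
\widetilde H_{j-1}(\cK_{>G})\,\cong\,H_j\big(G^\vee\cap\Lambda,\,\partial G^\vee\cap\Lambda\big)\,=\,0\qquad\text{for }j<s-\dim G\,.
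\]
In the same way, the whole poset $\cK$ has the homology of $\Lambda$, so it is acyclic.

In the order complex of $\cK$, the link of a chain of $p\geq 1$ faces with largest element $G$ is the join of a sphere of dimension $\dim G-p$ with the order complex of $\cK_{>G}$. Its reduced homology therefore vanishes below degree $s-p$. By Lemma~\ref{lem:dimension}, its dimension is at most $s-p$. Reisner's criterion now shows that the face poset of $\cK$ is Cohen--Macaulay over $\Q$. The toric face ring of a complex of lattice polytopes with this property is Cohen--Macaulay \cite{St87,BBR}.
\end{proof}

\section{Monotonicity}\label{sec:monotonicity}

We now prove the results announced in the introduction, beginning with a more precise form of Theorem~\ref{thm:neighbors}. The comparison of Artinian reductions is Stanley's argument \cite{St93}.

\begin{theorem}\label{thm:surjection}
Let $\M$ be a loopless matroid and let $P\subseteq Q$ be neighbors. There is a surjection of standard graded Artinian $\Q$-algebras $\overline A\rightarrow\overline B$, with kernel generated in degree one, such that
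\[
\dim\overline A_i\,=\,h_i^*(\M,Q)\qquad\text{and}\qquad\dim\overline B_i\,=\,h_i^*(\M,P)\qquad\text{for all }i\,.
\]
\end{theorem}

Theorem~\ref{thm:neighbors} follows, since an ideal generated in degree one that vanishes in some degree $i\geq 1$ vanishes in all higher degrees.

\begin{proof}
Let $A=\Q[\cK]$. Every lattice point of $(k-b)P+bQ$ is a sum of $k-b$ lattice points of $P$ and $b$ lattice points of $Q$. So every lattice point of $k\cC$ is a sum of $k$ lattice points of $\cC$. If the point lies in $kG$ for a face $G$, then the summands lie in $G$. Hence $A$ is generated in degree one. For the same reason, the ideal $I$ spanned by the points of positive height is generated in degree one.

Let $B=A/I$. By \eqref{eq:membership}, this is the toric face ring of the complex of faces of $P$ whose normal cones meet $\Lambda$. That complex is the one attached to the pair $P\subseteq P$. Proposition~\ref{prop:CM} thus shows that both $A$ and $B$ are Cohen--Macaulay. By Proposition~\ref{prop:ehrhart}, their Hilbert functions are $\chi_\M(kQ)$ and $\chi_\M(kP)$.

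Let $d+1\geq d'+1$ be the Krull dimensions of $A$ and $B$. No prime of dimension greater than $d'+1$ contains $I$. By prime avoidance, we can therefore choose linear forms $\theta_1,\dots,\theta_{d-d'}\in I$ that cut the dimension of $A$ down to $d'+1$. Complete them to a linear system of parameters of $A$ with forms $\eta_0,\dots,\eta_{d'}$. The $\eta_j$ then form a system of parameters of $B$. Set
\[
\overline A\,=\,A/(\theta,\eta)\qquad\text{and}\qquad\overline B\,=\,B/(\eta)\,=\,\overline A/I\overline A\,.
\]
Systems of parameters in Cohen--Macaulay rings are regular sequences, so the Hilbert series of $\overline A$ and $\overline B$ are the numerators of those of $A$ and $B$.
\end{proof}

Adding a common Minkowski summand to two neighbors produces two neighbors. We can therefore prove Theorem~\ref{thm:general} with an arbitrary additional summand.

\begin{theorem}\label{thm:generalrestated}
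Let $\M$ be a loopless matroid, let $P\subseteq Q\subset\R^E_{\geq 0}$ be generalized permutohedra, and let $R=\sum_{j\in J(P,Q)}P^{(j)}$. For any generalized permutohedron $R'$,
\[
h^*(\M,P+R+R')\,\leq\, h^*(\M,Q+R+R')\,.
\]
\end{theorem}

\begin{proof}
The functions $z_P$ and $z_Q$ are nondecreasing, so their truncations are submodular. Write $J(P,Q)=\{j_1<\dots<j_p\}$, and put $j_0=0$ and $j_{p+1}=\ell$. For $0\leq i\leq p+1$, define
\[
G_i\,\coloneqq\, Q^{(j_i)}+\sum_{\substack{0\leq i'\leq p+1\\ i'\neq i}}P^{(j_{i'})}+R'\,.
\]
Then $G_0=P+R+R'$ and $G_{p+1}=Q+R+R'$. For any $T\subseteq E$, the difference $\min(z_Q(T),j)-\min(z_P(T),j)$ counts the integers $c\leq j$ with $z_P(T)<c\leq z_Q(T)$. It follows that
\[
z_{G_{i+1}}(T)-z_{G_i}(T)\,=\,\#\{c\in\Z:j_i<c\leq j_{i+1}\text{ and }z_P(T)<c\leq z_Q(T)\}\,.
\]
The set on the right is an interval of integers, and it is empty for $T=E$. If it contained both $c$ and $c+1$, then $c$ would be an element of $J(P,Q)$ strictly between $j_i$ and $j_{i+1}$, which is impossible. So $G_i\subseteq G_{i+1}$ are neighbors, and Theorem~\ref{thm:neighbors} applies to each step.
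\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flags}]
Starting from $\sum_j a_jP^{(j)}$, replace the summands $P^{(j)}$ by $Q^{(j)}$ one copy at a time, in order of decreasing $j$. We have $P^{(j)}\subseteq Q^{(j)}$ and $J(P^{(j)},Q^{(j)})\subseteq\{1,\dots,j-1\}$. The corresponding truncations of $P^{(j)}$ are among $P^{(1)},\dots,P^{(j-1)}$, and these are still summands at that stage. Hence Theorem~\ref{thm:generalrestated} applies to each replacement.
\end{proof}

\begin{remark}
To obtain \eqref{eq:question} in general, one would have to remove $R$ from Theorem~\ref{thm:general}, and we have not been able to do so. Without $R$, the intermediate functions above become $\min(z_Q,j)+\max(z_P-j,0)$, which need not be submodular. The construction of $\cK$ does not extend as it stands either. If $\M$ is Boolean, $P$ is a point, and $Q$ is a segment of lattice length two ending at $P$, then $|\cK|$ has two lattice points while $Q$ has three.
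\end{remark}

\end{document}
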